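\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Sharp range of validity of the projection operator approach to non-Markovian open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Sharp range of validity of the projection operator approach}
\institute{}
\pacs{03.65.Yz}{Decoherence; open systems; quantum statistical methods}

\abstract{The convergence of the time-convolutionless expansion to the exact dynamics of an open quantum system is studied in terms of $\theta$, the time integral of the norm of the Liouvillian. For every projection operator which does not increase the trace norm, and for every environment, the expansion converges if $\theta<\pi/2$. For the projectors onto single populations the condition is $\theta<\pi$. Both constants are optimal. A modified one-dimensional projector extends the convergence to any prescribed time interval, so that each observable is recovered exactly from one homogeneous equation solved in quadratures. For bosonic baths a criterion in terms of the variance of the interaction is proved, with a constant optimal within a factor 1.18. For composite systems with few-body interactions the expansion converges up to a time independent of the size of the system.}

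\begin{document}
\maketitle

\section{Introduction}
Time-convolutionless (TCL) master equations are a standard tool for describing relaxation and decoherence in environments with memory \cite{VK,CS,toqs}. Their generators can be constructed in any perturbative order \cite{NT,Colla}. Much less is known about the times for which this series converges. The generator may become singular \cite{toqs,Blum}, and high orders may grow without bound at late times \cite{Lampert,Dav}. For Gaussian baths, Agerskov and Nathan \cite{AN} obtained time-local equations whose residual is exponentially small at weak coupling and uniform in time. Their bound is asymptotic and does not tend to zero with the order at fixed coupling.

Semin and Petruccione \cite{SP} proposed to project onto single matrix elements, so that the TCL equation can be solved in quadratures. They argued that the solution is valid for $\|\mathcal L\|t\ll1$, where $\mathcal L$ is the Liouvillian. To reach longer times they restart it repeatedly, updating $(n-1)(n+2)/2$ elements of an $n$-level system at each step. The restarts ignore the changes in the environment, so the procedure reproduces a perturbative master equation rather than the exact dynamics.

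In this letter we replace the condition $\|\mathcal L\|t\ll1$ by an optimal criterion with an explicit error bound. It holds for the one-dimensional, the traditional and the correlated projectors alike, and is the TCL counterpart of the sharp criterion for the Magnus series \cite{MN,Casas}. We then recover the exact dynamics on any time interval without restarts. Qubit examples show that the constants cannot be improved. Finally, we treat bosonic baths and systems with many constituents.

\section{Time-convolutionless master equation}
Let $H(t)$ be the interaction picture Hamiltonian of a finite-dimensional system and its environment ($\hbar=1$). Except for bosonic baths, we take it bounded and piecewise strongly continuous. We write $\|\cdot\|_1$ for the trace norm, and superoperators carry the norm induced by it. The norm $\ell(t)$ of $\mathcal L(t)=-i[H(t),\cdot\,]$ is the width of the spectrum of $H(t)$. After subtracting a multiple of the identity, $\|H\|=\ell/2$. Put
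\begin{equation}
\theta(t)=\int_0^t\ell(s)\,ds .
\end{equation}

To count orders we introduce a complex coupling $z$, with physical value $z=1$. Let $\dot U_z=-izHU_z$ and $U_z(0)=1$. Then $U_z^{-1}=U_{\bar z}^\dagger$, and the propagator $\mathcal U_zA=U_zAU_{\bar z}^\dagger$ is an entire function of $z$ with
\begin{equation}\label{growth}
\|\mathcal U_z^{\pm1}\|\le e^{\theta|\mathrm{Im}\,z|}.
\end{equation}
For a projection operator $\mathcal P$, let $\mathcal Q=1-\mathcal P$ and let $\Lambda_z$ be the restriction of $\mathcal P\mathcal U_z$ to the range of $\mathcal P$. Whenever $\Lambda_z$ is invertible, $\rho(t)=\mathcal U_z\rho(0)$ obeys
\begin{gather}
\mathcal P\dot\rho=\mathcal K_z\mathcal P\rho(t)+\mathcal I_z\mathcal Q\rho(0),\label{TCL}\\
\mathcal K_z=\dot\Lambda_z\Lambda_z^{-1}\mathcal P=z\mathcal{PL}\,\mathcal U_z\Lambda_z^{-1}\mathcal P,\label{K}\\
\mathcal I_z=(z\mathcal{PL}-\mathcal K_z)\,\mathcal U_z\mathcal Q .\label{I}
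\end{gather}
This follows from $(z\mathcal{PL}-\mathcal K_z)\mathcal U_z\mathcal P=0$. Since $\mathcal P\rho(t)$ and $\mathcal Q\rho(0)$ can be varied independently, these superoperators are unique and coincide with the usual ones \cite{toqs}.

The TCL expansion consists of the Taylor series $\mathcal K_z=\sum_{m\ge1}z^m\mathcal K^{(m)}$ and $\mathcal I_z=\sum_{m\ge1}z^m\mathcal I^{(m)}$. We denote their truncations at order $M$, taken at $z=1$, by $\mathcal K^{[M]}$ and $\mathcal I^{[M]}$. The corresponding solution of Eq.~(\ref{TCL}), starting from $\mathcal P\rho(0)$, is $\rho^{[M]}$.

Suppose that $\Lambda_z(s)$ is invertible for all $s\le t$ and $|z|\le R$, with $R>1$. By the Cauchy estimates both series then converge geometrically and uniformly on $[0,t]$, and by the Gronwall inequality $\rho^{[M]}\to\mathcal P\rho$. The problem is therefore to find the largest disc of invertibility. For $\|\mathcal P\|=1$, the elementary estimate $\|\Lambda_z-1\|\le e^{|z|\theta}-1$ from the Dyson series gives convergence for $\theta<\ln2$.

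\section{Projection operators}
We call $\mathcal P$ contractive if $\|\mathcal PA\|_1\le\|A\|_1$ for all $A$. This class contains every completely positive trace-preserving projector, in particular the correlated projectors \cite{Breuer} and the traditional one,
\begin{equation}\label{trad}
\mathcal PA=\mathrm{Tr}_E(A)\otimes\rho_E ,
\end{equation}
where $\rho_E$ is any state of the environment. It also contains the projectors of Ref.~\cite{SP},
\begin{equation}\label{proj}
\mathcal P_{ij}A=\mathrm{Tr}[(E_{ij}^\dagger\otimes I)A]\,E_{ij}\otimes\rho_E ,
\end{equation}
with $E_{ij}=|i\rangle\langle j|$.

\medskip\noindent\textbf{Result 1.} \emph{Let $\mathcal P$ be contractive and $|z|\theta<\pi/2$. Then $\Lambda_z$ is invertible, and for every $X=\mathcal PX$}
\begin{equation}\label{cos}
\|\mathcal P\mathcal U_zX\|_1\ge\cos(|z|\theta)\,\|\mathcal U_zX\|_1 .
\end{equation}
\emph{If $q=2\theta/\pi<1$, the TCL expansion converges, and for every initial state}
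\begin{equation}\label{err}
\|\mathcal P\rho-\rho^{[M]}\|_1\le\frac{42\,\delta e^{\delta}}{\cos\theta},\qquad
\delta=\frac{e\pi}{2}\,\frac{q^{M+1}}{1-q}.
\end{equation}

The proof starts with the arc length argument used for the Magnus series \cite{MN,Casas}. Let $u$ be a unit vector and $\psi=U_zu$. The point $\psi/\|\psi\|$ moves on the unit sphere with speed at most $\|\dot\psi\|/\|\psi\|\le|z|\ell/2$. Hence
\begin{equation}\label{angle}
\frac{U_zu}{\|U_zu\|}=u\cos\varphi+u'\sin\varphi,\qquad 0\le\varphi\le\frac{|z|\theta}{2},
\end{equation}
where $u'$ is a unit vector with $\mathrm{Re}\langle u|u'\rangle=0$.

Write the singular value decomposition $X=\sum_kx_k|u_k\rangle\langle v_k|$, with $x_k>0$, and put $W=\sum_k|v_k\rangle\langle u_k|$. The functional $A\mapsto\mathrm{Tr}(W\mathcal PA)$ has norm at most one. It therefore equals $\mathrm{Tr}(SA)$ for an operator with $\|S\|\le1$. Taking $A=X$ gives $\sum_kx_k\langle v_k|S|u_k\rangle=\sum_kx_k$, which forces
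\begin{equation}\label{S}
Su_k=v_k,\qquad S^\dagger v_k=u_k .
\end{equation}
Decompose $U_zu_k$ and $U_{\bar z}v_k$ as in Eq.~(\ref{angle}), with angles $\varphi$ and $\chi$. By Eq.~(\ref{S}) the mixed terms of $\langle U_{\bar z}v_k|S|U_zu_k\rangle$ have zero real part. Thus
\begin{align}
\frac{\mathrm{Re}\langle U_{\bar z}v_k|S|U_zu_k\rangle}{\|U_{\bar z}v_k\|\,\|U_zu_k\|}
&\ge\cos\varphi\cos\chi-\sin\varphi\sin\chi\nonumber\\
&\ge\cos(|z|\theta).
\end{align}
Summation over $k$ yields
\begin{align}
\|\mathcal P\mathcal U_zX\|_1&\ge\mathrm{Re}\,\mathrm{Tr}(S\,\mathcal U_zX)\nonumber\\
&\ge\cos(|z|\theta)\sum_kx_k\|U_zu_k\|\,\|U_{\bar z}v_k\| .
\end{align}
The last sum is at least $\|\mathcal U_zX\|_1$, which proves Eq.~(\ref{cos}).

By Eqs.~(\ref{growth}) and (\ref{cos}), $\Lambda$ is uniformly bounded below along the segment from $0$ to $z$. Since $\Lambda_0=1$, finitely many Neumann series carry its invertibility along this segment. Equations~(\ref{K}), (\ref{I}) and (\ref{cos}) now give
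\begin{equation}\label{Kbound}
\|\mathcal K_z\|\le\frac{|z|\ell}{\cos(|z|\theta)},\qquad
\|\mathcal I_z\mathcal Q\rho(0)\|_1\le\frac{20|z|\ell}{\cos(|z|\theta)},
\end{equation}
where we used $\|\mathcal Q\rho(0)\|_1\le2$ and $4e^{\pi/2}<20$.

On the circle $|z|=(1-1/m)/q$ the cosine equals $\sin(\pi/2m)\ge1/m$. The Cauchy estimate gives $\|\mathcal K^{(m)}\|\le em\ell q^{m-1}$, which also holds for $m=1$. Its time integral is $e\pi q^m/2$, so that $\int_0^t\|\mathcal K_1-\mathcal K^{[M]}\|ds\le\delta$. For the inhomogeneity the corresponding bound is $20\delta$.

The difference $\mathcal P\rho-\rho^{[M]}$ thus solves a linear equation with generator $\mathcal K^{[M]}$, zero initial value and a source of integrated norm at most $21\delta$. By Eq.~(\ref{Kbound}) the propagator of this equation has norm at most $e^\delta(1+\sin\theta)/\cos\theta$. This proves Eq.~(\ref{err}).

\section{Recovering the exact reduced density operator}
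To go beyond $\theta=\pi/2$ we change the projector but keep it one-dimensional. Let $\rho(0)$ be any state, possibly correlated. Let $O$ be a Hermitian observable with $\|O\|\le1$, and write $\mathrm{Tr}[O\rho(0)]=\cos a$ with $0\le a\le\pi$. For a free parameter $b\ge0$, with $(a,b)\neq(0,0)$, define
\begin{equation}\label{Pb}
\mathcal P_bA=\frac{\mathrm{Tr}[(\cosh b-O)A]}{\cosh b-\cos a}\,\rho(0).
\end{equation}
Then $\mathcal Q\rho(0)=0$, and Eq.~(\ref{TCL}) is a homogeneous scalar equation. Its solution is
\begin{equation}\label{sol}
\frac{\cosh b-\langle O\rangle_t}{\cosh b-\cos a}=\exp\sum_{m\ge1}\int_0^t\mathcal K^{(m)}(s)\,ds .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For the projector (\ref{Pb}) the TCL expansion converges, and Eq.~(\ref{sol}) is exact, whenever}
\begin{equation}\label{ab}
\theta<\sqrt{a^2+b^2}.
\end{equation}
\emph{For the population projectors $\mathcal P_{ii}$ it converges whenever $\theta<\pi$.}
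\medskip

The projector $\mathcal P_{ii}$ is the case $O=1-2E_{ii}\otimes I$, $a=\pi$, $b=0$ of Eq.~(\ref{Pb}), built on the state $E_{ii}\otimes\rho_E$. For both statements it suffices to show that $f(z)=\mathrm{Tr}[O\,\mathcal U_z\rho(0)]$ differs from $\cosh b$ when $|z|\theta<\sqrt{a^2+b^2}$. We use a comparison inequality which goes back to Hylt\'en-Cavallius and H\"ormander \cite{HC,Hor}, and derive it in the form needed.

Suppose that $f(z_0)=\cosh b$, where $z_0\theta=x+iy$ and $x^2+y^2<a^2+b^2$. The function $F(w)=f((w+x)/\theta)$ is real on the real axis, so $F(\pm iy)=\cosh b$. By Eq.~(\ref{growth}), $|F(w)|\le e^{|\mathrm{Im}\,w|}$. Put $Q(w)=w^2+y^2-b^2$ and
\begin{equation}
G(w)=\frac{F(w)-\cos\sqrt{Q(w)}}{w^2+y^2}\;\frac{\sqrt{Q(w)}}{\sin\sqrt{Q(w)}} .
\end{equation}
The first factor is entire, because its numerator vanishes at $\pm iy$. For $y=0$ this zero is double, since then $b=0$ and both $F$ and $\cos w$ have a maximum at the origin.

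We have $Q(0)\le Q(-x)<a^2\le\pi^2$. The poles of the second factor are therefore simple and lie at real points $w_j$, $j=\pm1,\pm2,\dots$, with $Q(w_j)=j^2\pi^2$ and $|w_j|>|x|$. On large circles $|w|=(j+\frac12)\pi$ we have $\sqrt Q=w+O(1/|w|)$, so that $G=O(1/|w|)$. The residue theorem gives
\begin{equation}
G(w)=\sum_{j\ne0}\frac{j^2\pi^2\,[1-(-1)^jF(w_j)]}{(w_j^2+y^2)\,w_j(w_j-w)} .
\end{equation}
At $w=-x$ all terms are non-negative and $\sqrt Q/\sin\sqrt Q>0$. Hence $\cos a=F(-x)\ge\cos\sqrt{Q(-x)}$. But $\cos\sqrt Q$ is strictly decreasing for real $Q\le\pi^2$, and $Q(-x)<a^2$. This contradiction proves Result~2.

Since $b$ is at our disposal, any time interval can be covered. Take $b=\max(1,2\theta)$. In the disc $|z|\theta<b$ the function $\ln\Lambda_z$ is analytic and vanishes at the origin. Moreover, $|\Lambda_z|\le3\cosh b/(\cosh b-1)<e^{5/2}$. The Carath\'eodory inequality then bounds the $m$th term of the sum in Eq.~(\ref{sol}) by $5(\theta/b)^m$. Truncation at order $M$ gives
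\begin{equation}
|\langle O\rangle_t-\langle O\rangle_t^{[M]}|\le(\cosh b+1)\big(e^{5\cdot2^{-M}}-1\big).
\end{equation}
An accuracy $\varepsilon$ thus requires $M=O(\theta+\ln(1/\varepsilon))$. The plain Dyson series, which converges at all times \cite{Bertrand}, needs no higher order. What Result~2 adds is that the time-local form can be kept on any interval.

Each observable follows from its own equation, with no input from the solutions for the others. When $O$ runs over a traceless Hermitian basis of the system, one obtains a reduced density operator which is Hermitian and has unit trace in every order.

\section{Non-Markovian dephasing and relaxation of a qubit}
We now show that the above constants are optimal. Let the environment be a second qubit, with Pauli matrices $\tau$, in the state $\rho_E=I/2$, and let
\begin{equation}
H=\tfrac12\lambda\,\sigma_z\otimes\tau_z,\qquad\theta=\lambda t .
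\end{equation}
For both projectors (\ref{trad}) and (\ref{proj}), the coherence evolves with
\begin{equation}
\Lambda_z=\cos(z\lambda t),\qquad\mathcal K_z=-z\lambda\tan(z\lambda t).
\end{equation}
At $z=1$ Eq.~(\ref{cos}) is an equality, and the series diverges for all $\theta\ge\pi/2$.

The iteration of Ref.~\cite{SP} reproduces the second order solution, which here is $e^{-\lambda^2t^2/2}$. In fact every truncation of $\mathcal K$ gives a positive factor, whereas the exact factor at $\lambda t=\pi$ is $-1$. Equation~(\ref{sol}), applied to $\sigma_x$ and $\sigma_y$ with $b>\lambda t$, recovers this revival.

For relaxation take $H=\frac12\lambda(\sigma_+\tau_-+\sigma_-\tau_+)$, with the environment in its ground state. Again $\theta=\lambda t$. The projector onto the excited population gives $\Lambda_z=\cos^2(z\lambda t/2)$, so the constant $\pi$ is optimal.

Finally, take $H=\lambda\sigma_y/2$, $O=\sigma_z$ and the initial Bloch vector $(\sin a,0,\cos a)$. Then $f(z)=\cos(a+z\theta)$, and $\Lambda_z$ vanishes at $z\theta=-a\pm ib$. Thus Eq.~(\ref{ab}) is optimal for all $a$ and $b$.

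\section{Finite systems in a thermal bosonic bath}
For linear coupling to a bosonic bath $\ell$ is infinite. Its role is taken by the variance of the interaction,
\begin{equation}
\nu^2(t)=\big\|\mathrm{Tr}_E[H^2(t)\rho_E]\big\|,\qquad\vartheta=2\int_0^t\nu(s)\,ds ,
\end{equation}
which we assume finite. The couplings are piecewise continuous in time, $\rho_E$ is thermal and $\rho(0)=\rho_S\otimes\rho_E$.

\medskip\noindent\textbf{Result 3.} \emph{For the projectors (\ref{trad}) and (\ref{proj}) the TCL expansion converges if $\vartheta<4/3$, and the exact generator has no singularity if $\vartheta<\pi/2$. For the projector (\ref{trad}) neither statement holds in general with a constant above $\pi/2$. For the projector (\ref{Pb}) the expansion converges if $\vartheta^2<2\ln\cosh b$.}
\medskip

By the usual doubling of modes we represent $\rho_E$ as a vacuum $|0\rangle$. Then $H=D+D^\dagger$ with $D=\sum_kA_k(t)\otimes c_k$, where $c_k|0\rangle=0$ and $\nu^2=\|\sum_kA_kA_k^\dagger\|$. The Cauchy--Schwarz inequality gives $\|D\psi\|\le\nu\|\hat N^{1/2}\psi\|$, where $\hat N$ counts the quanta.

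Let $\psi=U_zu$, where $u=v\otimes|0\rangle$ and $\|v\|=1$. Put $\alpha=\langle u|\psi\rangle$ and $\eta=|z|\vartheta/2$. The block of $H$ between $j-1$ and $j$ quanta has norm at most $\nu\sqrt j$. The Dyson series for $\psi$ is therefore dominated, term by term, by that of the single-mode vector $e^{\eta(c+c^\dagger)}|0\rangle$. Hence $\psi$ is entire in $z$, and its component with $j$ quanta has norm at most $e^{\eta^2/2}\eta^j/\sqrt{j!}$. The same domination gives
\begin{equation}\label{apriori}
\begin{gathered}
\|\psi\|\le e^{\eta^2},\qquad\|D\psi\|\le\nu\eta e^{\eta^2},\\
|\alpha|\ge2-e^{\eta^2/2}.
\end{gathered}
\end{equation}
The first inequality implies $|f(z)|\le e^{|z|^2\vartheta^2/2}$, which proves the statement on the projector (\ref{Pb}).

Now let $\eta\le2/3$ and $r=\ln(\|\psi\|/|\alpha|)$. Using $Du=0$ we find
\begin{equation}
\dot r=\mathrm{Re}\langle\xi|D\psi\rangle,\qquad
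\xi=\frac{2\,\mathrm{Im}\,z}{\|\psi\|^2}\,\psi+\overline{\Big(\frac{iz}{\alpha}\Big)}\,u .
\end{equation}
In $\|\xi\|^2$ the mixed term equals $-4(\mathrm{Im}\,z)^2/\|\psi\|^2$ and cancels the square of the first term. Thus $\|\xi\|=|z|/|\alpha|$. With Eq.~(\ref{apriori}) and the variable $x=e^{\eta^2/2}<5/4$ we obtain
\begin{equation}
r\le\int_1^{5/4}\frac{x\,dx}{2-x}=2\ln\frac43-\frac14<\frac12\ln2 .
\end{equation}
So for $|z|\vartheta\le4/3$ there is a $\zeta<1$, independent of $v$, with
\begin{equation}\label{cone}
\|\psi\|^2\le(1+\zeta^2)|\alpha|^2 .
\end{equation}
For $z=1$ we have $\|\psi\|=1$ and $|\dot\alpha|\le\nu\sqrt{1-|\alpha|^2}$. As in the Mandelstam--Tamm bound \cite{MT}, this gives $|\alpha|\ge\cos(\vartheta/2)$. Thus at $z=1$ Eq.~(\ref{cone}) holds, with some $\zeta<1$, for every $\vartheta<\pi/2$.

It remains to show that Eq.~(\ref{cone}), for $z$ and $\bar z$, makes $\Lambda_z$ invertible. The matrix $V_z=\langle0|U_z|0\rangle$ is invertible because $\|V_zv\|\ge|\alpha|>0$. We can therefore write $U_z|0\rangle=(|0\rangle+T_z)V_z$, with $\langle0|T_z=0$ and $\|T_z\|\le\zeta$. For the projector (\ref{trad}), identifying $X\otimes\rho_E$ with $X$,
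\begin{equation}
\Lambda_zX=Y+\mathrm{Tr}_E(T_zYT_{\bar z}^\dagger),\qquad Y=V_zXV_{\bar z}^\dagger .
\end{equation}
Hence $\|\Lambda_zX\|_1\ge(1-\zeta^2)\|Y\|_1>0$ for $X\ne0$.

For the projector (\ref{proj}), write the bath vectors $\langle i|U_z|i,0\rangle$ and $\langle j|U_{\bar z}|j,0\rangle$ as $\alpha(|0\rangle+\phi)$ and $\alpha'(|0\rangle+\phi')$. Here $\phi$ and $\phi'$ are orthogonal to the vacuum and have norm at most $\zeta$. Then $\Lambda_z=\alpha\bar\alpha'(1+\langle\phi'|\phi\rangle)\ne0$.

For the upper limit take anticommuting Hermitian matrices $\gamma_0,\dots,\gamma_d$ with unit squares, a bath in its vacuum, and
\begin{equation}
H=\frac{\nu}{\sqrt d}\sum_{k=1}^d\gamma_k\otimes q_k,\qquad q_k=c_k+c_k^\dagger .
\end{equation}
The $q_k$ are independent standard Gaussian variables, and $H^2=\nu^2\varrho^2$ with $\varrho^2=\sum_kq_k^2/d$. Since $\gamma_0$ anticommutes with $H$, we get $\Lambda_1\gamma_0=\langle\cos(\vartheta\varrho)\rangle\gamma_0$. As $d\to\infty$ this average tends to $\cos\vartheta$, so it has a zero arbitrarily close to $\pi/2$. This completes the proof.

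Result~3 covers both examples of Ref.~\cite{SP}. For the qubit in a bath with spectral density $J(\omega)=\lambda\omega e^{-\omega/\Omega}$ and inverse temperature $\beta$,
\begin{equation}
\nu^2=\int_0^\infty\frac{J(\omega)\,d\omega}{1-e^{-\beta\omega}}\le\lambda\Omega\Big(\Omega+\frac1\beta\Big).
\end{equation}
For the two interacting qubits in a common bath, with geometrical factors $\alpha_1$ and $\alpha_2$, one has $\nu^2\le(|\alpha_1|+|\alpha_2|)^2\lambda\Omega(\Omega+2/\beta)$. In both models Eq.~(\ref{sol}) with large enough $b$ gives the exact dynamics at any time.

\section{Generalization}
For a system with many constituents $\theta$ is proportional to their number, and the range of Result~1 shrinks. This can be avoided when the interaction consists of few-body terms.

Let $\Gamma$ be a set of $N$ cells, each containing a part of the system and of the environment. Let $\mathcal P$ be a tensor product over cells of projectors (\ref{trad}) or (\ref{proj}). Let $H=\sum_ZH_Z(t)$, where $H_Z$ acts on a set $Z$ of at most $k$ cells and has spectral width $\ell_Z$. No restriction on distances is needed. Define
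\begin{equation}
\theta_Z=\int_0^t\ell_Z\,ds,\qquad\theta_*=\max_x\sum_{Z\ni x}\theta_Z .
\end{equation}

\medskip\noindent\textbf{Result 4.} \emph{For every $N$ the TCL expansion converges if $e^2k\theta_*<1$. If $p=e^6k\theta_*<1$ and $\mathcal Q\rho(0)=0$, then}
\begin{equation}\label{many}
\|\mathcal P\rho-\rho^{[M]}\|_1\le\exp\Big(\frac Nk\,\frac{p^{M+1}}{1-p}\Big)-1 .
\end{equation}

We adapt the induction for polymer gases \cite{GK,Dob} to non-commuting weights. Scalar cluster expansions of short-time dynamics were developed in Ref.~\cite{WA}.

Omit the index $z$, and let $\Lambda_Y$ be the projected propagator of the terms with $Z\subset Y$. Let $\mathcal W_C$ be the sum of those terms of the Dyson series of $\Lambda_\Gamma$ whose sets $Z$ form a connected family with union $C$. Superoperators on disjoint cells commute and $\mathcal P$ factorises. Separating the component which contains a cell $x\in Y$, or the latest vertex, gives
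\begin{gather}
\Lambda_Y=\Lambda_{Y\setminus x}+\sum_{x\in C\subset Y}\mathcal W_C\Lambda_{Y\setminus C},\label{rec}\\
\dot\Lambda_\Gamma=\sum_C\dot{\mathcal W}_C\Lambda_{\Gamma\setminus C}.\label{der}
\end{gather}

We first count the families. A family containing each $Z$ with multiplicity $m_Z$ contributes at most $\prod_Z(|z|\theta_Z)^{m_Z}/m_Z!$ in norm. More generally, give it the weight $\prod_Z\mu_Z^{m_Z}/m_Z!$, where $\sum_{Z\ni x}\mu_Z\le\mu$ for all $x$. The connected families containing $x$, together with the empty family, have total weight at most $g$, provided that
\begin{equation}\label{tree}
\exp(\mu g^{k-1})\le g .
\end{equation}
This follows by induction on the maximal size of the family. Indeed, after the sets containing $x$ are removed, each remaining component is attached to one of the at most $k-1$ other cells of a removed set.

Put $g=1+1/(k+1)$ and $h=1+1/k$, so that $gh=1+2/k\le e^{2/k}$. Consider any norm $\|\mathcal A\|'=\|\mathcal S\mathcal A\mathcal S^{-1}\|$ with the property
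\begin{equation}\label{local}
\|\mathcal A\|'\le e^{\kappa|C|/k}\|\mathcal A\|\quad\text{if $\mathcal A$ acts only on $C$.}
\end{equation}
The original norm has $\kappa=0$. Let $|z|\theta_*\le e^{-2-\kappa}/k$ and $\mu_Z=e^\kappa h^{k-1}|z|\theta_Z$. Then $\mu g^{k-1}\le1/(k+2)\le\ln g$, so Eq.~(\ref{tree}) holds. A connected family of $m$ sets covers at most $1+(k-1)m\le km$ cells. Therefore
\begin{gather}
\sum_{C\ni x}\|\mathcal W_C\|'h^{|C|-1}\le g-1=\frac1{k+1},\label{W}\\
\sum_C\|\dot{\mathcal W}_C\|'h^{|C|}\le e^\kappa(gh)^k|z|\sum_Z\ell_Z .\label{Wdot}
\end{gather}
In the second line the latest vertex is fixed, and the remaining components are attached to its at most $k$ cells.

We claim that every $\Lambda_Y$ is invertible, and that $\Lambda_Y\Lambda_{Y\setminus x}^{-1}$ and $\Lambda_{Y\setminus x}^{-1}\Lambda_Y$ differ from $1$ by at most $1/(k+1)$ in the primed norm. These ratios then have norm at most $g$, and their inverses at most $h$. Assume the claim for sets smaller than $Y$. Removing cells one at a time gives $\|\Lambda_{Y\setminus C}\Lambda_{Y\setminus x}^{-1}\|'\le h^{|C|-1}$, and Eqs.~(\ref{rec}) and (\ref{W}) prove the claim for the first ratio. The second is treated in the same way, since $\mathcal W_C$ commutes with $\Lambda_{Y\setminus C}$.

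For $\kappa=0$ this proves the convergence. For general $\kappa$, Eqs.~(\ref{der}) and (\ref{Wdot}) give
\begin{equation}\label{Kmany}
\|\mathcal K_z\|'\le e^{2+\kappa}|z|\sum_Z\ell_Z .
\end{equation}

A superoperator $\mathcal A$ acting on $C$ commutes with $\Lambda_{\Gamma\setminus C}$. The bounds on the ratios therefore imply $\|\Lambda_\Gamma^{\pm1}\mathcal A\Lambda_\Gamma^{\mp1}\|'\le(gh)^{|C|}\|\mathcal A\|'$. In other words, one conjugation by the propagator raises $\kappa$ in Eq.~(\ref{local}) by $2$. Applying this twice at $z=1$, we find that $\mathcal S(s)=\Lambda_\Gamma(t)\Lambda_\Gamma^{-1}(s)$ defines a norm with $\kappa=4$ for each $s\le t$. The Cauchy estimate for Eq.~(\ref{Kmany}) on the circle $|z|=1/p$ then yields
\begin{equation}
\int_0^t\|\mathcal S\mathcal K^{(m)}\mathcal S^{-1}\|\,ds\le e^6p^{m-1}\sum_Z\theta_Z\le\frac Nk\,p^m .
\end{equation}
The operator $\mathcal S(s)\rho^{[M]}(s)$ equals $\mathcal P\rho(t)$ at $s=0$ and $\rho^{[M]}(t)$ at $s=t$. It evolves with the generator $\mathcal S(\mathcal K^{[M]}-\mathcal K_1)\mathcal S^{-1}$, so the Gronwall inequality proves Eq.~(\ref{many}).

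The generator is additive over groups of terms on disjoint cells. Hence only connected families of $m$ sets contribute to $\mathcal K^{(m)}$. Let $k$, the system dimension per cell and the number of terms per cell be bounded, and let $p\le1/2$. An accuracy $\varepsilon$ for the whole reduced state is then reached at order $M=O(\ln(N/\varepsilon))$. The evolution law is thus fixed by $Ne^{O(M)}$ scalar functions of time. This number is polynomial in $N/\varepsilon$, whereas $(n-1)(n+2)/2$ is exponential in $N$.

The proof also applies to a common bosonic bath with the projector (\ref{trad}). Let $H=\sum_xA_x(t)\otimes B_x(t)$, where $B_x$ is a Hermitian linear field and $A_x$ is a Hermitian operator on cell $x$ with $\|A_x\|\le1$. By Wick's theorem $\Lambda$ is a time-ordered exponential of pair contractions. A contraction with its later end at cell $x$ and time $s$ plays the role of a vertex on $Z=\{x,y\}$, with
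\begin{equation}
\ell_{xy}(s)=4\int_0^s|\langle B_x(s)B_y(s')\rangle|\,ds' .
\end{equation}
The factorisation and the bounds on the families are unchanged. Result~4 therefore holds with $k=2$, with $z^2$ in place of $z$, and with $M$ counting contractions. If the correlations are integrable in time and summable over cells, the time of convergence is at least of the order of the inverse squared coupling, for any $N$.

\section{Conclusions}
For bounded interactions and contractive projectors, the TCL expansion converges to the exact dynamics when $\theta<\pi/2$, and for single populations when $\theta<\pi$. The one-dimensional projector (\ref{Pb}) moves the limit to $\sqrt{a^2+b^2}$ with $b$ arbitrary. All three limits are attained by a qubit. The solution in quadratures proposed in Ref.~\cite{SP} can thus be made exact on any time interval, and no restarts are needed.

For bosonic baths and the traditional projector, the optimal constant in the variance criterion lies between $4/3$ and $\pi/2$; its exact value is left open. For composite systems with few-body interactions the time of convergence does not shrink with the size. The constants in that case have not been optimised.

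\end{document}
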